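# The KdV equation on the half-line: The Neumann to Dirichlet map for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KdV equation $u_t+u_x+6uu_x+u_{xxx}=0$ on $x\ge0$ with $u_x(0,t)$ prescribed. Lenells characterized the unknown boundary values on a finite time interval by integral equations that can be solved in formal power series. We give a characterization on the whole half-axis $t\ge 0$, solve it by an iteration that converges uniformly in time, and prove that it produces the true boundary values. The Neumann datum is small and decaying. The initial datum is either small, or large and slowly varying subject to an explicit lower bound. It follows that the solution is global and that $u(0,t)$ converges to a constant, in general nonzero, at the sharp rate $t^{-3/2}$.

## 1. Introduction

Inverse spectral methods for the Korteweg–de Vries (KdV) equation
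$$u_t+u_x+6uu_x+u_{xxx}=0,\qquad x>0,\quad t>0,\tag{1.1}$$
require the three boundary values $g_j(t)=\partial_x^ju(0,t)$, $j=0,1,2$, although only one of them may be prescribed. This paper concerns the first Neumann problem,
$$u(x,0)=u_0(x),\qquad u_x(0,t)=g_1(t).\tag{1.2}$$
For the data described in Section 2.2, we prove global existence, construct $g_0$ and $g_2$ for all $t\ge0$, and show that
$$g_0(t)=c+t^{-3/2}\operatorname{Re}\big(Ae^{i\omega_*(1+6c)^{3/2}t}\big)+o(t^{-3/2}),\qquad \omega_*=\frac{2}{3\sqrt3}.\tag{1.3}$$
For small data, $c$ equals $\int_0^\infty u_0\sin x\,dx-\int_0^\infty g_1\,dt$ to leading order. Thus arbitrarily small, compactly supported data can shift the level at the boundary permanently.

The Dirichlet problem for (1.1) is globally well-posed [5, 6]. For Neumann and Robin conditions there is a local theory, due to Himonas, Madrid and Yan [11]; see [9] for higher order equations. The closest global result known to us is that of Hayashi and Kaikina [10]. They treat the equation without the term $u_x$, with $g_1=0$ and small data satisfying a sign condition, and their solutions tend to zero. In the variables of (1.1), that problem is posed on the degenerate background $u=-1/6$. We know of no earlier global existence theorem for (1.1)–(1.2) with decaying initial data.

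Our starting point is the global relation of Fokas [8]. Treharne and Fokas [16] used it to derive integral equations for the unknown values in the Dirichlet problem, and noted that their rigorous analysis remained to be done. Lenells [12, Theorem 3.1] obtained such equations for the Dirichlet and both Neumann problems. His theorem assumes a solution on a finite time interval and restricts the zeros of a spectral function, and the convergence of his perturbative scheme is not addressed. Large times were studied to second order for periodic Dirichlet data in [4]. The need to prove decay of the unknown boundary values is discussed in [3], and results for the nonlinear Schrödinger equation appear in [1, 2].

Our purpose is to strengthen the first Neumann case of Lenells's theorem. Using a different form of the global relation, we obtain existence, uniqueness and convergence on an infinite time interval, with no hypothesis on zeros. Two difficulties are specific to this problem. The limit $c$ is unknown and changes the dispersion relation, so we determine it together with the boundary values. Also, the linearized Neumann to Dirichlet map has a pole at frequency zero, so we work in an algebra that controls both a function and its tail integral.

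Several tools are borrowed. The evolution of the Weyl function for KdV in a quarter plane was studied by Sakhnovich [14]. Writing Weyl functions as Laplace transforms, and deducing local uniqueness from exponential closeness, follows Simon [15]. Convolution algebras with prescribed tails go back to [7], and our energy estimates are modeled on [6].

We do not prove global existence for arbitrary large data, for which we obtain only a blow-up criterion (Lemma 3.1). The Dirichlet and second Neumann problems are not treated.

## 2. Lax pair and reflection coefficient

Let $\|\cdot\|_s$ be the norm of $H^s=H^s(0,\infty)$. A *solution* on $[0,T]$ is a real function $u\in L^\infty(0,T;H^4)\cap W^{1,\infty}(0,T;H^1)$ satisfying (1.1)–(1.2). For $c>-1/6$, put
$$\ell=\sqrt{1+6c},\qquad u^c(x,t)=\ell^{-2}\big(u(x/\ell,t/\ell^3)-c\big).\tag{2.1}$$
Then $u^c$ also satisfies (1.1). Its data are $u_0^c=u^c(\cdot,0)$ and $g_1^c(t)=\ell^{-3}g_1(t/\ell^3)$.

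We use the Lax pair
$$\psi_{xx}+\big(\tfrac14k^2+u\big)\psi=0,\qquad \psi_t=u_x\psi+(k^2-1-2u)\psi_x,$$
where $k$ is twice the spectral parameter of [12]. The function $\omega=k^3-k$ maps
$$D=\{k:\operatorname{Re}k>0,\ \operatorname{Im}k>0,\ 3(\operatorname{Re}k)^2-(\operatorname{Im}k)^2>1\}$$
conformally onto $\operatorname{Im}\omega>0$. We denote the inverse by $k=\nu(\omega)$. It satisfies $\nu(0)=1$ and $\nu\sim\omega^{1/3}$ at infinity. On the real line $\nu$ is analytic except at $-\omega_*$, where it has the convergent expansion
$$\nu=k_*+3^{-1/4}e^{i\pi/4}\zeta+\cdots,\qquad k_*=\frac1{\sqrt3},\quad \zeta=\big(-i(\omega+\omega_*)\big)^{1/2}.\tag{2.2}$$
All roots are principal.

### 2.1. The Riccati equations

**Lemma 2.1.** *Let $u$ be a solution on $[0,T]$, or the image of one under (2.1). Let $k=\nu(i\sigma)$ with $\sigma>0$ large. Then*
$$m_x=-m^2-\tfrac14k^2-u,\qquad x\ge0,\tag{2.3}$$
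*has exactly one solution with $|m-ik/2|\le\frac14\operatorname{Im}k$. The function*
$$r=\frac{i\kappa-2m}{i\kappa+2m},\qquad\kappa=\sqrt{k^2+4u},$$
*is $O(k^{-2})$ uniformly in $(x,t)$, and it satisfies*
$$r_x=-i\kappa r+\frac{u_x}{\kappa^2}(1-r^2).\tag{2.4}$$
*At $x=0$ it is Lipschitz in $t$, and*
$$r_t=-i(k^2-1-2g_0)\kappa r+\Big(g_1+\frac{\dot g_0}{\kappa^2}\Big)(1-r^2)+\frac{ig_2}{\kappa}(1+r)^2.\tag{2.5}$$

*Proof.* For bounded $n=m-ik/2$, equation (2.3) is equivalent to
$$n(x)=\int_x^\infty e^{ik(y-x)}(u+n^2)\,dy.$$
For large $\sigma$ the right side is a contraction on the ball $\|n\|_\infty\le\frac14\operatorname{Im}k$. Its fixed point is $O(1/k)$ and depends smoothly on $u\in L^\infty$.

Put $p=k^2-1-2u$ and $E=m_t-\partial_x(u_x+pm)$. By (2.3), for almost every $t$,
$$E_x+2mE=-(u_t+u_x+6uu_x+u_{xxx})=0.$$
Since $E$ is bounded and $\operatorname{Re}m\le-\frac14\operatorname{Im}k$, we get $E=0$. That is,
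$$m_t=u_{xx}-2u_xm-p\big(m^2+\tfrac14\kappa^2\big).$$
Equations (2.4) and (2.5) now follow from
$$m=\frac{i\kappa}{2}\frac{1-r}{1+r},\quad m^2+\frac{\kappa^2}4=\frac{\kappa^2r}{(1+r)^2},\quad\frac{\partial r}{\partial m}=-\frac{(1+r)^2}{i\kappa},\quad\frac{\partial r}{\partial\kappa}=\frac{1-r^2}{2\kappa}.\qquad\Box$$

### 2.2. The initial data

For $U\in C^6[0,\infty)$ let $\|U\|_*=\max_{j\le6}\sup_y(1+y)^6|U^{(j)}(y)|$. Fix $K\ge1$. We assume that the data are real and that
$$u_0(x)=U(\delta x),\quad0<\delta\le1,\quad\|U\|_*\le K,\quad 1+12\inf U-6U(0)\ge1/K.\tag{2.6}$$
The small parameter is
$$\eta=\delta\|U\|_*+\sup_{t\ge0}\,(1+t)^3\big(|g_1(t)|+|\dot g_1(t)|\big).\tag{2.7}$$
Taking $\delta=1$ and $K=2$ covers all data that are small in these norms. Small $\delta$ allows arbitrarily large amplitudes. For example, $U$ may be any nonnegative Schwartz function with $U(0)=0$.

Except in Lemma 3.1, constants $C$ depend at most on $K$. Let
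$$J=\{c:|c-u_0(0)|\le1/(12K)\}.$$
For $c\in J$ we have $C^{-1}\le\ell\le C$ and $1+12u_0^c\ge C^{-1}$. The set $\{k^2:k\in\bar D\}$ lies in the closed upper half-plane and meets the real axis only in $[1/3,\infty)$. Consequently
$$|k^2+4u_0^c(x)|\ge C^{-1}|k|^2,\qquad\operatorname{Im}\sqrt{k^2+4u_0^c(x)}\ge0,\qquad k\in\bar D.\tag{2.8}$$

**Lemma 2.2.** *Let $\eta$ be small, $c\in J$ and $k\in\bar D$. Equation (2.4) with $u=u_0^c$ has a solution $r^c(x,k)$ that tends to zero as $x\to\infty$ and satisfies $|r^c|+|\partial_kr^c|\le C\eta|k|^{-3}$. The function*
$$G^c(k)=-k^2r^c(0,k)$$
*is holomorphic in $D$, and*
$$|\partial_k^jG^c|+|\partial_k^j\partial_cG^c|\le C\eta|k|^{-1},\qquad0\le j\le3.\tag{2.9}$$
*These derivatives are continuous on $\bar D$.*

*Proof.* Write $r^c(x,k)=\rho(y,z)$, where $y=\delta x/\ell$ and $z=\ell^2k^2-4c$. Then (2.4) becomes an equation that does not contain $c$:
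$$\delta\rho_y+i\varkappa\rho=\delta\gamma(1-\rho^2),\qquad\varkappa=\sqrt{z+4U(y)},\quad\gamma=U'/\varkappa^2.$$
By (2.8), $\operatorname{Im}\varkappa\ge0$, and $|\varkappa|^2$, $|k|^2$ and $\langle z\rangle=1+|z|$ are comparable. Define the WKB approximation $P=\sum_{j=1}^5\delta^j\rho_j$ by
$$i\varkappa\rho_1=\gamma,\qquad i\varkappa\rho_{j+1}=-\partial_y\rho_j-\gamma\sum_{l=1}^{j-1}\rho_l\rho_{j-l}.$$
Each $\rho_j$ is a polynomial in $U',\dots,U^{(j)}$ and $1/\varkappa$. Each of its monomials contains a derivative of $U$ and at least $j+2$ factors $1/\varkappa$. Hence
$$\delta P_y+i\varkappa P-\delta\gamma(1-P^2)=\delta^6\varphi,$$
where, for $l\le4$,
$$|\partial_z^lP|\le C\eta(1+y)^{-6}\langle z\rangle^{-3/2-l},\qquad\delta|\partial_z^l\varphi|\le C\eta(1+y)^{-6}\langle z\rangle^{-7/2-l}.$$

We obtain $R=\rho-P$ from
$$R(y)=\int_y^\infty e^{\frac i\delta\int_y^{y'}\varkappa}\big[\gamma(2PR+R^2)+\delta^5\varphi\big](y')\,dy'.$$
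The exponential has modulus at most one, and $\int_0^\infty|\gamma|\le C$. For small $\eta$, the contraction principle gives a solution that is holomorphic for $\operatorname{Im}z>0$ in the range considered and satisfies the case $l=0$ of
$$|\partial_z^lR|\le C\eta\,\delta^{4-l}(1+y)^{l-5}\langle z\rangle^{-(7+l)/2},\qquad0\le l\le4.\tag{2.10}$$
The other cases follow by induction. Indeed, $\partial_z^lR$ is the decaying solution of a linear equation with operator $\partial_y+i\varkappa/\delta+2\gamma\rho$. Its source is at most $C\eta\delta^{4-l}(1+y)^{l-6}\langle z\rangle^{-(7+l)/2}$, the largest term being a multiple of $\delta^{-1}\varkappa_z\,\partial_z^{l-1}R$. Integration from infinity gives (2.10), and dominated convergence gives continuity up to the boundary.

Thus $|\partial_z^l\rho|\le C\eta\langle z\rangle^{-3/2-l}$ for $l\le4$. The lemma follows by the chain rule, since $\partial_kz=2\ell^2k$ and $\partial_cz=6k^2-4$. $\Box$

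For $k=\nu(i\sigma)$ with $\sigma$ large, the uniqueness in Lemma 2.1 shows that $r^c$ coincides with the function $r$ associated with $u^c$ at $t=0$.

### 2.3. Laplace transforms with $t^{-3/2}$ tails

Let $X$ consist of the functions $f\in L^1(0,\infty)$ for which there are constants $a_\pm(f)$ with
$$\int_s^{s+1}\big|f(\tau)-\tau^{-3/2}\big(a_+(f)e^{i\omega_*\tau}+a_-(f)e^{-i\omega_*\tau}\big)\big|\,d\tau=o(s^{-3/2}),\qquad s\to\infty.\tag{2.11}$$
It is a Banach space with norm $\|f\|_X=\sup_{s\ge0}(1+s)^{3/2}\int_s^{s+1}|f|$, and the functionals $a_\pm$ are bounded. Define
$$If(s)=\int_s^\infty f,\qquad Y=\{f\in X:If\in X\},\qquad\|f\|_Y=\|f\|_X+\|If\|_X.$$
We will use the elementary bound
$$|If(s)|\le\int_s^{s+1}\big(|f|+|If|\big)\le(1+s)^{-3/2}\|f\|_Y.\tag{2.12}$$

For $\operatorname{Im}\omega\ge0$ put
$$\hat f(\omega)=\int_0^\infty e^{i\omega s}f(s)\,ds,\qquad \Delta F(\omega)=\frac{F(\omega)-F(0)}{i\omega},\qquad F^*(\omega)=\overline{F(-\bar\omega)}.$$
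We call $f$ the kernel of $\hat f$. The kernel of $\Delta\hat f$ is $If$, and that of $\hat f^*$ is $\bar f$. Let $\mathcal A=\mathbb C\oplus\hat Y$, with the sum norm.

Finally, let $Z$ be the Banach space of functions $q(t,\omega)$ whose kernels $Q(t,\cdot)$ belong to $Y$, depend continuously on $t\ge0$ in $L^1$, and have finite norm
$$\|q\|_Z=[Q]+[IQ],\qquad[Q]=\sup_{t,s\ge0}(1+t+s)^{3/2}\int_s^{s+1}|Q(t,\tau)|\,d\tau.$$
Here $I$ acts in the second variable. Clearly $\|q(t,\cdot)\|_{\mathcal A}\le\|q\|_Z$. Define
$$(SF)(t,\omega)=\int_t^\infty e^{i\omega(\tau-t)}F(\tau,\omega)\,d\tau.$$

**Lemma 2.3.**

*(a) If $b(t)$ is continuous and $|b|\le M(1+t)^{-3/2}$, then $\|bf\|_Y\le CM\|f\|_X$ and $\|b(t)\hat f(\omega)\|_Z\le M\|f\|_Y$.*

*(b) Multiplication is bounded as a map $\mathcal A\times\mathcal A\to\mathcal A$, $\mathcal A\times Z\to Z$ and $Z\times Z\to Z$. For $f,g\in X$,*
$$a_\pm(f*g)=\hat f(\mp\omega_*)a_\pm(g)+\hat g(\mp\omega_*)a_\pm(f).\tag{2.13}$$

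*(c) For functions $f$ of $t$ alone, $\|Sf\|_Z\le\|f\|_Y$ and $\|S(fq)\|_Z\le C\|f\|_X\|q\|_Z$.*

*Proof.* (a) We have $\int_s^{s+1}|bf|\le M\|f\|_X(1+s)^{-3}$, and so $|I(bf)|\le CM\|f\|_X(1+s)^{-2}$. Both functions lie in $X$, with $a_\pm=0$. The second bound follows from $(1+t)(1+s)\ge1+t+s$.

(b) Put $L=2+t+s$. Then
$$\int_s^{s+1}|f*Q(t,\cdot)|\le C[Q]\int_0^{s+1}|f(\tau)|(L-\tau)^{-3/2}d\tau\le C[Q]\,\|f\|_XL^{-3/2}.$$
For the last step, use $\|f\|_{L^1}\le C\|f\|_X$ where $\tau\le L/2$, and sum over unit intervals where $\tau>L/2$.

To obtain (2.11) for $f*g$, with the coefficients (2.13), write
$$(f*g)(s)=\int_0^{s/2}\big[f(\tau)g(s-\tau)+g(\tau)f(s-\tau)\big]d\tau$$
and apply dominated convergence in $\tau$.

The tail integrals are controlled by
$$\Delta(\mu q)=\mu\,\Delta q+q(t,0)\,\Delta\mu,\qquad|q(t,0)|\le(1+t)^{-3/2}\|q\|_Z,\tag{2.14}$$
where the inequality follows as in (2.12). The convolution estimate handles the first term, and the argument of (a) handles the second. These estimates are made at fixed $t$, so they also apply when $\mu=\tilde q(t,\cdot)$ with $\tilde q\in Z$. The case $t=0$ gives the assertion for $\mathcal A$.

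(c) The kernel of $Sf$ is $f(t+s)$, which gives the first bound. The kernel of $S(fq)$ is
$$\int_t^{t+s}f(\tau)\,Q(\tau,s+t-\tau)\,d\tau.$$
The two arguments of $Q$ add up to $t+s$, so the $[\,\cdot\,]$ norm of this kernel is at most $\|f\|_{L^1}[Q]$. Dominated convergence gives (2.11) and continuity in $t$. Finally,
$$\Delta S(fq)=S(f\Delta q)+SI\big(f\,q(\cdot,0)\big).$$
The first term is estimated as before. For the second, $fq(\cdot,0)\in Y$ by (2.14) and (a). $\Box$

**Lemma 2.4.** *Let $\phi$ be holomorphic in $D$. Suppose that, for $0\le j\le3$, $\phi^{(j)}$ is continuous on $\bar D$ and $|\phi^{(j)}|\le M/|k|$. Then $\phi(\nu)=\hat f$, where $\|f\|_Y\le CM$ and*
$$a_+(f)=\alpha\,\phi'(k_*),\qquad a_-(f)=0,\qquad\alpha=-\frac{3^{-1/4}e^{i\pi/4}}{2\sqrt\pi}.$$
*Moreover, $1/(\nu+\nu^*)$ and $\nu/(\nu+\nu^*)$ belong to $\mathcal A$.*

*Proof.* We split $F=\phi(\nu)$ on the real line by a smooth partition of unity and estimate the inverse Fourier transform of each part.

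For $|\omega|\ge1$ and $j\le2$ we have $|F^{(j)}|\le CM|\omega|^{-(1+2j)/3}$. Thus $F''$ is integrable there, and this part has kernel $O(Ms^{-2})$. That kernel is also integrable near $s=0$. Indeed, the dyadic piece $F_n$ supported where $|\omega|\sim2^n$ has a kernel of $L^1$ norm at most
$$C\|F_n\|_{L^2}^{1/2}\|F_n'\|_{L^2}^{1/2}\le CM2^{-n/6}.$$

Near $-\omega_*$, (2.2) gives
$$F=3^{-1/4}e^{i\pi/4}\phi'(k_*)\,\zeta+E,\qquad E\in C^1,\quad|E''|\le CM|\omega+\omega_*|^{-1/2}.$$
Since $\Gamma(-1/2)=-2\sqrt\pi$, a cutoff of $\zeta$ has a bounded kernel that equals
$$-\frac1{2\sqrt\pi}s^{-3/2}e^{i\omega_*s}\mathbf 1_{s>0}+O(s^{-2})$$
for large $|s|$. The localized $E$ and the remaining part of $F$ lie in $W^{2,1}$, so their kernels are $O(M(1+|s|)^{-2})$.

Because $F$ is bounded and holomorphic in the upper half-plane, its kernel $f$ vanishes for $s<0$. Hence $f\in X$, with the stated coefficients. The same argument applies to $\Delta F$, which is $C^2$ near zero. Thus $If\in X$.

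For the last assertion, note that $\operatorname{Re}(\nu+\nu^*)\ge2k_*$ and $\nu^*\sim e^{-i\pi/3}\omega^{1/3}$. The proof therefore applies to $1/(\nu+\nu^*)$ and to $\nu/(\nu+\nu^*)-e^{i\pi/6}/\sqrt3$, with square root singularities at both $\pm\omega_*$. $\Box$

## 3. The Neumann to Dirichlet map

We first show that, for data of any size, a solution can break down only if its Dirichlet value becomes unbounded.

**Lemma 3.1.** *Let $u_0\in H^4$ and $g_1\in C^2[0,\infty)$ be real, with $g_1(0)=u_0'(0)$. Then (1.1)–(1.2) has a unique maximal solution, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $g_0$ is unbounded on $[0,T_*)$.*

*Proof.* Consider $w_t+bw_x+w_{xxx}=F$ with $w_x(0,t)=\beta(t)$. If $\beta=0$, then
$$\frac d{dt}\|w\|_1^2=\big[bw^2+2ww_{xx}-w_{xx}^2\big]_{x=0}+\int_0^\infty b_x(w^2-w_x^2)\,dx+2(w,F)_{H^1}.\tag{3.1}$$
The boundary term is at most $(1+\|b\|_\infty)\|w\|_1^2$. For general $\beta$ we subtract $\beta(t)xe^{-x}$ from $w$. With $B=1+\sup_t\|b\|_{W^{1,\infty}}$, this gives
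$$\|w(t)\|_1\le Ce^{CBt}\Big(\|w(0)\|_1+\|\beta\|_{C^1[0,t]}+\int_0^t\|F\|_1\Big).\tag{3.2}$$

*Local existence.* Let $b=1+6v$ with $v\in C^1([0,T];H^1)\cap C([0,T];H^4)$. Consider the operators $-\partial_x^3-b\partial_x$ in $H^1$, with domain $\{w\in H^4:w'(0)=0\}$. By (3.1), they are dissipative after a uniform shift. They are also maximal. Indeed, for $\lambda>0$ the problem $\lambda w+w'''=F$, $w'(0)=0$, is solved by adding a multiple of $e^{-\lambda^{1/3}x}$ to a whole-line solution, and $b\partial_x$ has relative bound zero.

These generators have a common domain and are strongly $C^1$ in $t$. By Kato's theorem [13, Chapter 5, Theorems 4.8 and 5.3], such a family has a classical solution for every initial value in the domain and every $C^1$ source. We may therefore define $u^0=u_0$ and solve successively
$$u^{n+1}_t+(1+6u^n)u_x^{n+1}+u^{n+1}_{xxx}=0$$
with the conditions (1.2).

Apply (3.2) to $u^{n+1}$ and, through difference quotients, to $u_t^{n+1}$. In the latter case the source has norm at most $C\|u^n_t\|_1\|u^{n+1}\|_2$. The equation and interpolation also give
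$$\|u^{n+1}\|_4\le C(\|u^n\|_1)\big(\|u_t^{n+1}\|_1+\|u^{n+1}\|_1\big).\tag{3.3}$$
By induction, the iterates are bounded in $C^1(H^1)\cap C(H^4)$ on an interval whose length depends only on $\|u_0\|_4$ and $\|g_1\|_{C^2[0,1]}$. On a possibly shorter such interval, (3.2) shows that their differences contract in $C(H^1)$. The limit is a solution by weak compactness, and (3.2) gives uniqueness.

*Continuation.* Suppose that $T_*<\infty$ and that $g_0$ is bounded. Integration by parts gives
$$\frac d{dt}\int u^2=2g_0g_2-g_1^2+4g_0^3+g_0^2,\tag{3.4}$$
$$\frac d{dt}\int(u_x^2-2u^3-u^2)=-2g_1\dot g_0-(g_2+3g_0^2+g_0)^2.\tag{3.5}$$
Put $V(t)=\int_0^tg_2^2$. By (3.4), $\|u\|_0^2\le C(1+V^{1/2})$. The integral $\int_0^tg_1\dot g_0$ is bounded, as one sees by integrating by parts. Also,
$$2\int|u|^3\le\tfrac12\|u_x\|_0^2+C\|u\|_0^{10/3}.$$
Hence (3.5) yields $\|u_x\|_0^2+V\le C(1+V^{5/6})$. So $V$ and $\|u\|_1$ are bounded.

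Next use the identity $\frac d{dt}\|u_{xx}\|_0^2=-2\dot g_1g_2-2\int u_{xt}u_{xxx}$, which holds at our regularity because $u_x(0,t)=g_1(t)$. With $g_3=u_{xxx}(0,t)$, we find
$$\begin{aligned}\frac d{dt}\int(u_{xx}^2-10uu_x^2+5u^4)={}&-g_3^2-20g_0g_1g_3+(4g_0-1)g_2^2+(20g_0^3-2g_1^2-2\dot g_1)g_2\\&+5g_0^4+24g_0^5-10(g_0+9g_0^2)g_1^2.\end{aligned}$$
The right side is at most $C(1+g_2^2)$, so $\|u\|_2$ is bounded. Now apply (3.2) to $w=u_t$ with $F=-6u_xw$, again through difference quotients. Gronwall's inequality bounds $\|u_t\|_1$, and then $\|u\|_4$ is bounded as in (3.3). The solution extends beyond $T_*$, which is a contradiction. $\Box$

We now formulate the global relation on $[0,\infty)$. Fix $c\in J$, and write $g=g_1^c$ and $k=\nu(\omega)$. The unknowns are $q\in Z$ and a pair $f=(f_0,f_2)$ of real functions in $Y$. Put
$$h=-If_0,\qquad\kappa=\sqrt{k^2+4h},\qquad\theta=(k^2-1-2h)\kappa-\omega.$$
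The functions $h$ and $f_2$ are the candidates for $u^c(0,t)$ and $u^c_{xx}(0,t)$, and $\dot h=f_0$. Substituting $(g_0,g_1,g_2,r)=(h,g,f_2,q/k)$ into (2.5) gives
$$k(q_t+i\omega q)=k^2g+ikf_2+f_0+\mathcal N,$$
where
$$\mathcal N=\Big(\frac{k^2}{\kappa^2}-1\Big)f_0+ik\Big(\frac k\kappa-1\Big)f_2+\Big(\frac{2ik}\kappa f_2-ik\theta\Big)q+\Big(\frac{if_2}\kappa-g-\frac{f_0}{\kappa^2}\Big)q^2.$$
Integrating from $t=\infty$, we obtain
$$q=-S\big(kg+if_2+k^{-1}f_0\big)-k^{-1}S\mathcal N.\tag{3.6}$$

The global relation is the condition $q(0,\omega)=k\,r^c(0,k)$. Equivalently,
$$\hat f_0+i\nu\hat f_2=H,\qquad H:=G^c(\nu)-\nu^2\hat g-(S\mathcal N)|_{t=0}.$$
Since $f$ is real, we also have $\hat f_0-i\nu^*\hat f_2=H^*$. The global relation therefore takes the form
$$\hat f_0=\frac{\nu H^*+\nu^*H}{\nu+\nu^*},\qquad\hat f_2=\frac{H-H^*}{i(\nu+\nu^*)}.\tag{3.7}$$
Finally, the condition $h(0)=u_0^c(0)$ reads
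$$c=u_0(0)+(1+6c)\int_0^\infty f_0\,dt.\tag{3.8}$$
Equations (3.6)–(3.8) involve only the prescribed data.

**Theorem 3.2.** *For every $K\ge1$ there are $\eta_0,\varepsilon,C>0$ with the following property. Let $u_0$ satisfy (2.6), let $g_1\in C^2[0,\infty)$ satisfy $g_1(0)=u_0'(0)$, and suppose that $\eta\le\eta_0$.*

*(a) For each $c\in J$, the system (3.6)–(3.7) has exactly one solution with $\|f\|_Y+\|q\|_Z\le\varepsilon$. Start from $f^{(0)}=0$, and alternately solve (3.6) and update $f$ by (3.7). The resulting iterates satisfy*
$$\|f^{(n)}-f\|_Y\le(C\eta)^{n+1}.$$
*Exactly one $c\in J$ satisfies (3.8), and $|c-u_0(0)|\le C\eta$.*

*(b) The solution of (1.1)–(1.2) is global. For this value of $c$, its unknown boundary values are*
$$g_0(t)=c+\ell^2h(\ell^3t),\qquad g_2(t)=\ell^4f_2(\ell^3t),\qquad t\ge0.$$

*(c) For all $t\ge0$,*
$$|g_0(t)-c|+\int_t^{t+1}\big(|\dot g_0|+|g_2|\big)\le C\eta(1+t)^{-3/2}.$$
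*Moreover, (1.3) holds for some $A\in\mathbb C$ with $|A|\le C\eta$, and*
$$\int_0^\infty u^2(x,t)\,dx=c^2(1+4c)\,t+O(1),\qquad t\to\infty.\tag{3.9}$$

*Proof.* (a) By Lemmas 2.2 and 2.4, $G^c(\nu)$ lies in $\hat Y$, has norm at most $C\eta$, and is continuous in $c$. Lemma 2.4 also puts $1/k$ and $k^2/(1-i\omega)$ in $\hat Y$. Integration by parts gives
$$k^2Sg=\frac{k^2}{1-i\omega}\big[g(t)+S(g+\dot g)\big].\tag{3.10}$$
Hence $\|k^2Sg\|_Z\le C\eta$ by Lemma 2.3. This element of $Z$ is continuous in $c$, because $g$ and $\dot g$ are continuous in $(c,t)$ and uniformly $O((1+t)^{-3})$. The first term of (3.6) thus has norm at most $C(\eta+\|f\|_Y)$.

Expand the coefficients of $\mathcal N$ using $\kappa=k(1+4h/k^2)^{1/2}$. All positive powers of $k$ cancel. In particular,
$$k(k/\kappa-1)=-2h/k+\cdots,\qquad k\theta=-2h-6h^2+O(h^2/k^2).$$
So $\mathcal N$ is a sum of terms
$$\mu(\omega)\,h^nv\,q^j,\qquad v\in\{h,f_0,f_2,g\},\quad n\ge0,\quad0\le j\le2,\quad n+j\ge1,$$
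where $\mu$ is a polynomial in $1/k$ with $\|\mu\|_{\mathcal A}\le C^{n+1}$. By (2.12) and Lemma 2.3,
$$\|S(\mu h^nvq^j)\|_Z\le C^{n+1}\|f\|_Y^n\,\|v\|_X\,\|q\|_Z^j.$$
When $j=0$, this uses $n\ge1$ and Lemma 2.3(a) to place $h^nv$ in $Y$. The estimate is multilinear. Thus, on a sufficiently small ball $\|f\|_Y+\|q\|_Z\le\varrho$, the series for $S\mathcal N$ converges in $Z$, has norm at most $C(\eta+\varrho)^2$, and has Lipschitz constant at most $C(\eta+\varrho)$.

It follows that, for small $f$, equation (3.6) has a unique small solution $q$. It is Lipschitz in $f$, and $\|q\|_Z\le C(\eta+\|f\|_Y)$. Insert it into $H$, and let $\mathcal F(f)$ be the pair of kernels of the right sides of (3.7). These right sides are invariant under $*$, and they lie in $\hat Y$ by Lemmas 2.3 and 2.4. So $\mathcal F(f)$ is real, and
$$\begin{aligned}\|\mathcal F(f)\|_Y&\le C\eta+C\|f\|_Y^2,\\ \|\mathcal F(f)-\mathcal F(\tilde f)\|_Y&\le C\big(\eta+\|f\|_Y+\|\tilde f\|_Y\big)\|f-\tilde f\|_Y.\end{aligned}\tag{3.11}$$
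The contraction principle gives the solution, the bound on the iterates, and continuity of $f$ in $c$.

The last term in (3.8) is continuous in $c$ and bounded by $C\eta$. For small $\eta_0$, the intermediate value theorem gives a root $c\in J$. The proofs of (b) and (c) apply to every root and show that it equals $\lim_{t\to\infty}g_0(t)$. The root is therefore unique.

(b) Let $u$ be the maximal solution from Lemma 3.1, and put $f^u=(u^c_t,u^c_{xx})|_{x=0}$. We claim that $f^u=f$ almost everywhere on $(0,\ell^3T_*)$. Suppose instead that the largest $T_1\ge0$ for which they agree on $(0,T_1)$ is less than $\ell^3T_*$.

Choose $\tau\in(0,\frac12)$ with $T:=T_1+\tau<\ell^3T_*$, and define
$$d=(f^u-f)\mathbf 1_{(T_1,T)},\qquad\tilde f(t)=f(t)+d(t)-d(t-\tau).$$
Both $\tilde f-f$ and $I(\tilde f-f)$ are supported in $[T_1,T_1+1]$. Hence, with an absolute constant,
$$\|\tilde f-f\|_Y\le C(1+T_1)^{3/2}\|d\|_{L^1}.\tag{3.12}$$
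Take $\tau$ so small that the right side is at most $\eta_0$. Let $\tilde q$ solve (3.6) for $\tilde f$, and let $\tilde h=-I\tilde f_0$. By (3.8), $\tilde h(0)=h(0)=u_0^c(0)$. Since $\tilde f=f^u$ on $(0,T)$, the triple $(\tilde h,g,\tilde f_2)$ equals the boundary values of $u^c$ on that interval.

Now set $\omega=i\sigma$ and let $\sigma\to\infty$. On $[0,T]$, the function $\tilde q/k$ and the function $r|_{x=0}$ of Lemma 2.1 are uniformly bounded solutions of the same equation (2.5). Their difference $W$ satisfies $W_t=(\sigma+O(1))W$, uniformly on $[0,T]$. As $W(T)$ is bounded,
$$W(0)=O(e^{-\sigma T}).$$

Put $\xi=(\xi_0,\xi_2)=\mathcal F(\tilde f)-\tilde f$. By (3.6) and the definition of $\mathcal F$,
$$\hat\xi_0+ik\hat\xi_2=k\,\tilde q(0,\omega)+G^c(k)=k^2W(0).$$
The numbers $\hat\xi_j(i\sigma)$ are real, and $\operatorname{Re}k\ge|k|/2$. Taking imaginary and then real parts shows that both are $O(\sigma^{2/3}e^{-\sigma T})$. An $L^1$ function whose Laplace transform is $O(e^{-\sigma T'})$ as $\sigma\to\infty$, for every $T'<T$, vanishes almost everywhere on $(0,T)$ [15, Theorem A.2.2]. So $\xi=0$ on $(0,T)$.

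Consequently $d=\mathcal F(\tilde f)-\mathcal F(f)$ on $(T_1,T)$. By (3.11) and (3.12),
$$(1+T_1)^{3/2}\|d\|_{L^1}\le\|\mathcal F(\tilde f)-\mathcal F(f)\|_Y\le C\eta_0(1+T_1)^{3/2}\|d\|_{L^1},$$
where $C$ does not depend on $T_1$. For $C\eta_0<1$ this forces $d=0$, contradicting the choice of $T_1$.

The claim and (3.8) give the formulas in (b) for $t<T_*$. Since $h$ is bounded, Lemma 3.1 gives $T_*=\infty$.

(c) The first estimate follows from $\|f\|_Y\le C\eta$ and (2.12).

Both $h$ and $\dot h=f_0$ satisfy (2.11). Along $s_n=2\pi n/\omega_*$, the functions $s_n^{3/2}h(s_n+\cdot)$ and their derivatives converge in $L^1(0,1)$. Comparing the two limits gives $a_\pm(f_0)=\pm i\omega_*a_\pm(h)$. Since $h$ is real, it follows that
$$h(t)-2t^{-3/2}\operatorname{Re}\big(a_+(h)e^{i\omega_*t}\big)$$
is $o(s^{-3/2})$ in $W^{1,1}(s,s+1)$, and hence uniformly on that interval. This proves (1.3) with
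$$A=\frac{2\ell^{-5/2}}{i\omega_*}\,a_+(f_0).\tag{3.13}$$
Finally, the right side of (3.4) differs from $c^2+4c^3$ by an integrable function, which proves (3.9). $\Box$

## 4. Effective characterization

By (2.12), the iteration in Theorem 3.2 approximates $h(t)$ with error at most $(C\eta)^{n+1}(1+t)^{-3/2}$. It can therefore be used to compute the behavior at $t=\infty$. We carry out the first step for small data.

**Corollary 4.1.** *In Theorem 3.2 let $\delta=1$, and put $\Phi(k)=\int_0^\infty u_0'(x)e^{ikx}dx$. Then*
$$c=\int_0^\infty u_0(x)\sin x\,dx-\int_0^\infty g_1(t)\,dt+O(\eta^2),\qquad A=-\frac{3^{3/4}e^{-i\pi/4}}{\sqrt\pi}\,\Lambda+O(\eta^2),$$
*where*
$$\Lambda=\frac13\Big[\Phi(-2k_*)-\Phi(k_*)+\sqrt3\,\Phi'(k_*)\Big]-\int_0^\infty g_1(t)e^{-i\omega_*t}dt.$$

*Proof.* Here $c=O(\eta)$ and $\ell=1+O(\eta)$. Integrating (2.4) gives
$$G^c(k)=\int_0^\infty e^{i\int_0^x\kappa}\,\frac{k^2}{\kappa^2}\,(u_0^c)'\,\big(1-(r^c)^2\big)\,dx,\qquad\kappa=\sqrt{k^2+4u_0^c}.$$
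For $k\in[k_*,2]$, the functions $\kappa-k$ and $r^c$ are $O(\eta)$, together with their first $k$-derivatives. Hence $G^c=\Phi+O(\eta^2)$ in $C^1[k_*,2]$. Similarly, $\hat g=\hat g_1+O(\eta^2)$ at $\omega=0,\pm\omega_*$. The contribution of $S\mathcal N$ to $f$ is $O(\eta^2)$ in $Y$.

Since $\nu(0)=\nu^*(0)=1$, equation (3.7) gives
$$\int_0^\infty f_0=\operatorname{Re}H(0)=\operatorname{Re}\Phi(1)-\int_0^\infty g_1+O(\eta^2).$$
The formula for $c$ follows from (3.8) and an integration by parts.

To compute $a_+(f_0)$, drop $S\mathcal N$ and use (3.10), noting that $a_\pm(g)=a_\pm(\dot g)=0$. By the product rule (2.13) and the proof of Lemma 2.4, $a_+$ acts on the right side of (3.7) as $\alpha\,\partial_\nu$ at $\nu=k_*$, with $\nu^*=2k_*$, $H^*$ and $\hat g$ held fixed. At $\omega=-\omega_*$,
$$\partial_\nu\frac{\nu H^*+\nu^*H}{\nu+\nu^*}=\frac{2k_*}3\big(H^*-H+\sqrt3\,\partial_\nu H\big)=2k_*\Lambda+O(\eta^2).$$
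The formula for $A$ follows from (3.13) and $k_*/\omega_*=3/2$. $\Box$

For example, take $u_0=0$ and $g_1=\epsilon\chi$, where $\chi\in C_c^\infty(0,1)$ is nonnegative and not identically zero. Both $\int\chi\,dt$ and $\int\chi\cos(\omega_*t)\,dt$ are positive, so $c\neq0$ and $A\neq0$ for all small $\epsilon\ne0$. The rate $t^{-3/2}$ is therefore sharp, and by (3.9) the $L^2$ norm grows like $t^{1/2}$. In particular, the assumption that all boundary values decay, which is customary in the unified transform on an infinite time interval, fails for this problem even for compactly supported data.

Formula (1.3) also explains why $c$ is treated as a separate unknown. The frequency of the tail depends on $c$, so expanding the tail in powers of $\epsilon$ at fixed $t$ produces secular terms of size $\epsilon^nt^{n-5/2}$. The normalization (2.1) absorbs this frequency shift before the iteration begins.
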